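\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\sm}{\smallsetminus}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ov}{\overline}

\title{On the linear sci growth of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Funar, Giannoudovardi and Otera
that the semistability growth and the sci growth of a hyperbolic group are
linear whenever they are defined. Earlier proofs quote the absence of cut points
in the boundary, and so depend on the Rips theory of actions on real trees.
Here cut points are excluded directly, by counting edges of the Cayley graph
modulo $2$.

\vspace{0.1cm}
\noindent {\bf Keywords:} simple connectivity at infinity, semistability,
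hyperbolic group, cut point.

\vspace{0.1cm}
\noindent {\bf MSC Subject:} 20 F 67, 20 F 69, 57 M 07.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely presented group and $X$ the universal covering of a finite
complex with fundamental group $G$. Write $|v|$ for the distance in the
1-skeleton from a vertex $v$ to a fixed origin. For an integer $r\geq0$, let
$X_r$ be the subcomplex formed by the cells all of whose vertices satisfy
$|v|>r$. Up to a bounded error, it is the complement of the ball of radius $r$.

\begin{definition}
The {\em sci growth} $V(r)$ is the least $N\geq r$ such that every loop in $X_N$
is null homotopic in $X_r$. The group is {\em simply connected at infinity}, or
{\em sci}, if $V(r)$ is finite for all $r$.
\end{definition}

\begin{definition}
For each end $e$ of $X$ choose a geodesic ray $\gamma$ from the origin to $e$.
Let $S_e(r)$ be the least $N\geq r$ such that, for every $R$, every loop in
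$X_N$ based on $\gamma$ can be moved into $X_R$ by a homotopy in $X_r$ which
keeps the base point on $\gamma$. The {\em semistability growth} is
$S=\sup_eS_e$. It is {\em defined} if this supremum is finite for all $r$.
\end{definition}

These functions come from \cite{FO} and \cite{FGO}. They are considered up to
affine changes of the argument and of the value, and are then independent of
$X$. We take the base rays to be geodesic, as in the proof given in \cite{FGO}.

Funar, Giannoudovardi and Otera showed that for hyperbolic groups both functions
are linear \cite[Theorems 1 and 4]{FGO}. We prove their result in the following
form.

\begin{theorem}\label{main}
Let $G$ be a word hyperbolic group. There are a complex $X$ as above and a
constant $C$ for which the following hold.
\begin{enumerate}
\item If $G$ is one-ended, then $S(r)\leq r+C$.
\item If $G$ is sci, then $S(r)\leq V(r)\leq r+C$.
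\item If $G$ has more than one end and $S$ is defined, then $G$ is sci.
\end{enumerate}
In particular, $V$ and $S$ are linear whenever they are defined.
\end{theorem}

\begin{remark}
The proviso that $S$ be defined is part of its definition in \cite{FGO}, and it
is needed. The free product of $\mathbb Z$ and a closed hyperbolic surface group
is not sci, so by (3) the supremum over its ends is infinite.
\end{remark}

The proof in \cite{FGO} starts from a condition of Bestvina and Mess \cite{BM}
and builds a homotopy from successively finer families of rays. Hruska and Ruane
\cite[\S 4]{HR} later gave a shorter argument, which pushes a loop outwards one
step at a time and also yields an additive bound. Both proofs take from the
literature the following statement, which contains nearly all of the difficulty.

\begin{theorem}[Bowditch, Levitt, Swarup]\label{cut}
The boundary of a one-ended hyperbolic group has no cut point.
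\end{theorem}

The proofs of Theorem \ref{cut} known to us \cite{Bo1,Bo2,Le,Swa}, including the
shortened one of Swenson \cite{Swe}, follow one route. They construct an action
on a real tree, replace it by an isometric action, apply the Rips machine
\cite{BF2} to split the group over a two-ended subgroup, and conclude with
accessibility over such subgroups \cite{BF1}.

Our contribution is to remove all four steps. In Section 3 a cut point is used
to define a height function on the Cayley graph, and a parity count along a
single loop gives a contradiction. The deduction of Theorem \ref{main} in
Section 2 is a condensed form of the ideas of \cite{BM,HR}. For one-ended groups
the whole proof uses only the textbook facts listed in Section 2.1. For groups
with several ends we also use the Stallings--Dunwoody decomposition over finite
subgroups.

Some ingredients of Section 3 have older sources. The ordering of cut points,
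and the use of one-endedness to find a densely ordered set of them, go back to
\cite{Bo1} (see also \cite{Swe}). The cocycles modulo $2$ are in the spirit of
Dunwoody's tracks \cite{Du}.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries on hyperbolic groups}

Let $G$ be an infinite hyperbolic group with a word metric $d$. Put
$(u\cdot v)_w=\frac12(d(u,w)+d(v,w)-d(u,v))$, omitting $w$ when $w=1$. Fix an
integer $\delta\geq0$ such that
$(u\cdot v)_w\geq\min\{(u\cdot z)_w,(z\cdot v)_w\}-\delta$ for all
$u,v,w,z\in G$. The space $\ov G=G\cup\partial G$ is compact and metrizable, and
$G$ is a discrete, open, dense subset. We use the following standard facts (see
\cite{Gr,GH,BH,Tu}).

\begin{itemize}
\item[(H1)] Two sequences $u_n,v_n\in G$ with limits in $\partial G$ have the
same limit if and only if $(u_n\cdot v_n)\to\infty$. In that case the geodesics
$[u_n,v_n]$ converge uniformly to this limit.
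\item[(H2)] If $g_n\to\eta\in\partial G$ and $g_n^{-1}\to\zeta$, then
$g_nz\to\eta$ uniformly for $z$ in compact subsets of $\partial G\sm\{\zeta\}$.
\item[(H3)] An element $g$ of infinite order has two distinct limits
$g^\pm=\lim g^{\pm n}$. Every infinite subgroup contains such an element. The
stabilizer of a boundary point is finite or virtually cyclic.
\item[(H4)] If $G$ is one-ended, then $\partial G$ is connected and the pairs
$(g^+,g^-)$ are dense in $\partial G\times\partial G$.
\item[(H5)] If the non-trivial elements of a sufficiently large ball are taken
as generators, then the Cayley graph becomes simply connected when all its
triangles are filled.
\end{itemize}

An edge path is said to lie in a subset of $\ov G$ if its vertices do.

\begin{lemma}\label{join}
Let $Y\subset\ov G$ be open, with $Y\cap\partial G$ connected. Any two infinite
edge paths in $Y$ which converge to points of $Y\cap\partial G$ can be joined by
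an edge path in $Y$.
\end{lemma}

\begin{proof}
By (H1), all vertices close enough to a point $\eta\in Y\cap\partial G$ lie in
one component of the graph spanned by $Y\cap G$. This component is a locally
constant function of $\eta$, hence is constant.
\end{proof}

\subsection{One-ended groups}\label{oneend}

Let $G$ be one-ended, $X$ the Cayley complex of any finite presentation, and
$\gamma$ a geodesic ray from $1$. From each vertex $v$ there is a geodesic ray
$\rho_v$ with
\begin{equation}\label{out}
|\rho_v(t)|\geq |v|+t-2\delta\qquad\text{for all integers }t\geq0.
\end{equation}
This is an observation of Mihalik (see \cite{BM}). Take a bi-infinite geodesic
through $v$. Vertices $z,z'$ on opposite halves of it have $(z\cdot z')_v=0$, so
$(1\cdot z)_v\leq\delta$ along the whole of one half, which is \eqref{out}. For
$v\in\gamma$ we let $\rho_v$ be the tail of $\gamma$. Put $K=2\delta+2$ and
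$\hat v=\rho_v(K)$.

\begin{lemma}\label{detour}
There is an integer $\ell$ such that, whenever $u,v$ are adjacent and
$|v|>\ell$, an edge path in $X_{|v|}$ of length at most $\ell$ joins $\hat u$ to
$\hat v$.
\end{lemma}

\begin{proof}
Otherwise take a counterexample $u_n,v_n$ for each $\ell=n$, and put
$o_n=v_n^{-1}$. Along a subsequence, $o_n\to\xi\in\partial G$, and the rays
$o_n\rho_{u_n}$ and $o_n\rho_{v_n}$ converge pointwise to geodesic rays $\rho$
and $\rho'$. Set
\[h_n(w)=|v_nw|-|v_n|=|w|-2(o_n\cdot w).\]
Let $Y$ consist of $\partial G\sm\{\xi\}$ and of the vertices $w$ with
$h_n(w)>0$ for all large $n$. It is open by (H1).

By \eqref{out}, for each $t$ and all large $n$ we have
$h_n(\rho(t))\geq t-2\delta-1$, and so $(o_n\cdot\rho(t))\leq\delta+1$. Hence
$\rho(t)\in Y$ for $t\geq K$, and $\rho$ does not converge to $\xi$. The same
holds for $\rho'$. By Theorem \ref{cut} and Lemma \ref{join}, an edge path in
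$Y$ joins $\rho(K)$ to $\rho'(K)$. For large $n$ its translate by $v_n$
contradicts the choice of $u_n,v_n$.
\end{proof}

Up to translation there are finitely many edge loops of length at most
$\ell+2K+1$. So there is $D$ such that each of them contracts in a subcomplex of
diameter at most $D$.

Given an edge loop in $X_n$ with $n\geq\ell+D$, move each vertex $v$ along
$\rho_v$ to $\hat v$, and replace each edge by the path from Lemma \ref{detour}.
The new loop lies in $X_{n+1}$. The quadrilaterals between the two loops have
length at most $\ell+2K+1$, so the loops are homotopic in $X_{n-D}$. A base
point on $\gamma$ stays on $\gamma$.

Put $C=\ell+D$. By iteration, every loop in $X_{r+C}$ can be moved arbitrarily
far within $X_r$, which proves (1). If $G$ is sci, a loop which is far enough
contracts in $X_r$, so $V(r)\leq r+C$. Finally, $S\leq V$ in any group: contract
the loop to its base point and slide this point along $\gamma$.

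\subsection{Groups with several ends}

By the theorems of Stallings and Dunwoody \cite{Du}, $G$ is the fundamental
group of a finite graph of groups with finite edge groups and with vertex groups
which are finite or one-ended. We may assume that the Bass--Serre tree has no
leaves. Present each edge group by its multiplication table, and include these
presentations in finite presentations of the adjacent vertex groups.

The resulting $X$ is a tree of Cayley complexes $Y$, joined by compact simply
connected {\em bridges} $Z\times[0,1]$. Any two vertices of $Z$ are adjacent.
Hence the 1-skeleton of each $Y$ is isometrically embedded, so that the vertex
groups are hyperbolic. Moreover, if $o$ is a vertex of $Y$ nearest to the
origin, then
\begin{equation}\label{entry}
|o|+d(o,z)-1\leq|z|\leq|o|+d(o,z)\qquad\text{for all vertices }z\in Y.
\end{equation}
The {\em branch} of a bridge consists of the bridge and of everything beyond it,
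as seen from the origin. It is unbounded and simply connected, and it lies in
$X_r$ if the bridge meets $X_{r+2}$.

To prove (2), let $\alpha$ be an edge loop in $X_{r+C}$, and let $Y$ be nearest
to the origin among the complexes it visits. Each excursion of $\alpha$ from $Y$
runs in a branch contained in $X_r$, and can be replaced by at most one edge of
$Y$. So we may assume that $\alpha\subset Y$. If $Y\subset X_r$, we contract
$\alpha$ in $Y$. Otherwise $|o|\leq r$, and if $C$ is large then $Y$ must be
one-ended. Take $o$ as the origin of $Y$ and put $r'=r-|o|+1$. By \eqref{entry},
$Y_{r'}\subset X_r$ and $\alpha\subset Y_{r'+C-1}$. If $C-1$ exceeds the
constants of Section \ref{oneend} for the finitely many vertex groups, then
$\alpha$ can be moved arbitrarily far within $X_r$. As $G$ is sci, it contracts
in $X_r$.

To prove (3), let $N=S(r)$ and let $\alpha$ be an edge loop in $X_{N+2}$. Take a
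bridge through a vertex of $\alpha$, and the base ray $\gamma$ of an end of its
branch. This ray crosses the bridge, so we can base $\alpha$ on $\gamma$ within
$X_N$. Move $\alpha$ into an $X_R$ which misses the bridge. Being based on
$\gamma$, the new loop lies in the branch, and therefore contracts in $X_r$.
This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{cut}}

Let $G$ be one-ended and suppose that $M=\partial G$ has a cut point $\xi$.

\subsection{Preliminaries on cuts}

A {\em cut} with {\em center} $\eta$ is a partition of $M\sm\{\eta\}$ into two
non-empty open sets $U$ and $U^*$, its {\em sides}. The closure of $U$ is
$U\cup\{\eta\}$, and it is connected because it is a retract of $M$. Two cuts
are {\em nested} if a side $U$ of one lies in a side $W$ of the other, in which
case $W^*\subset U^*$. Cuts with distinct centers are nested: the first has a
side whose closure misses the center of the second, and this closure is
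connected.

\begin{lemma}\label{side}
There is a side $A$ with center $\xi$ and finite stabilizer, whose translates
under the stabilizer $G_\xi$ of $\xi$ are pairwise equal or disjoint.
\end{lemma}

\begin{proof}
We first find a side $B$ with center $\xi$ such that each point lies in $hB$ for
a bounded number of $h\in G_\xi$. If $G_\xi$ is finite, any side will do.
Otherwise $G_\xi$ has a subgroup $\langle g\rangle$ of finite index with
$g^+=\xi$. Take a side $U$ with center $\xi$ and $g^-\in U^*$. The sets $g^nU$
converge uniformly to $\xi$, so $B=U\sm\bigcup_{n\geq1}g^nU$ is open and closed
in $M\sm\{\xi\}$. It is non-empty, since $g^{-n}z\to g^-$ for $z\in U$. Its
translates under $\langle g\rangle$ are disjoint, which gives the bound.

Now choose $F\subset G_\xi$ of maximal cardinality such that
$A=\bigcap_{h\in F}hB$ is non-empty. If $h\in G_\xi$ and $hA$ meets $A$, then
$hF=F$. This implies $hA=A$, and it holds for only finitely many $h$.
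\end{proof}

From now on a side means a translate of $A$ or of $A^*$. Any two of the
corresponding cuts are nested.

We extend the sides to $\ov G$. Take $g$ with $g^\pm\in A^*$. By (H2), for large
$n$ the sides $A_i=g^{in}A$, $i=0,1,2$, have disjoint closures. Given $v\in G$
and a cut, exactly one side of the cut contains at least two of the sets $vA_i$.
Indeed, by nestedness, either each $vA_i$ lies in a side of the cut, or some
$vA_i^*$ does. We add the vertex $v$ to that side.

This rule is equivariant and preserves inclusions. The extended sides are open
in $\ov G$: if $v_n\to\eta\in U\cap M$ and $v_n^{-1}\to\zeta$, then two of the
$A_i$ have closures missing $\zeta$, so $v_n\in U$ for large $n$ by (H2).

Choose in each $A_i$ a geodesic ray $\sigma_i$ converging to a point of $A_i$.
Then enlarge the generating set so that (H5) applies and the initial vertex of
each $\sigma_i$ is adjacent to $1$. We have three properties.

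\begin{itemize}
\item[(C1)] {\em Two sides which contain a common vertex and omit a common
vertex are comparable under inclusion.} This is nestedness.
\item[(C2)] {\em Only finitely many edges cross both of two cuts with distinct
centers.} A limit point of such edges would be equal to both centers.
\item[(C3)] {\em If a vertex $v$ lies in sides $U$ and $W$, then some edge path
from $v$ lies in $U\cap W$ and converges to a point of $U\cap W\cap M$.} The two
sides contain a common $vA_i$, and we follow $v\sigma_i$.
\end{itemize}

For disjoint sets $P,Q\subset\ov G$, let $E(P,Q)$ be the set of edges joining
$P$ to $Q$. Let $\Delta(P,Q)$ be the set of triangles $abc$ with $a\in P$,
$b\notin P\cup Q$ and $c\in Q$; we always list their vertices in this order.
These are exactly the triangles with an odd number of edges in $E(P,Q)$. In
other words, $\Delta(P,Q)$ is the coboundary of $E(P,Q)$ modulo $2$. By (H5), a
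cochain with zero coboundary vanishes on every edge loop.

\subsection{A height function}

\begin{lemma}\label{chain}
There are an edge $xy$ and sides $U_q$, $q\in\Q\cap(0,1)$, containing $x$ but
not $y$, such that $\ov{U_q}\subset U_{q'}$ for $q<q'$. Moreover, for each real
$p\in(0,1)$, at most two sides $W$ satisfy $U_q\subset W\subset U_{q'}$ for all
$q<p<q'$.
\end{lemma}

\begin{proof}
As $G$ is one-ended, $E(A,A^*)$ is infinite, so it contains infinitely many
translates of some edge $xy$, oriented from $A$ to $A^*$. Since $A$ has finite
stabilizer, the set $I$ of sides containing $x$ but not $y$ is countably
infinite. It is a chain by (C1). At most two of its members share a center, by
Lemma \ref{side}, and a side lying between two such members has that center as
well. So the centers of the members of $I$ are linearly ordered.

We claim that only finitely many pairs of these centers are consecutive. Let
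$U\subset W$ be consecutive members of $I$ with distinct centers. The set
$E(U,W^*)$ contains $xy$ and is finite by (C2). By (C3) we can join $x$ to
infinity in $U$, and $y$ to infinity in $W^*$. By one-endedness these two paths
can be joined without using $E(U,W^*)$. Thus some loop meets $E(U,W^*)$ exactly
once, so there is a triangle $abc\in\Delta(U,W^*)$.

This triangle determines the pair $(U,W)$: in the chain of sides containing $a$
but not $c$, the last to omit $b$ is $U$ and the first to contain $b$ is $W$.
The pairs $(U,W)$ therefore lie in finitely many $G$-orbits. Each orbit
contributes finitely many pairs, because $gU,gW\in I$ implies
$g^{-1}(xy)\in E(U,W^*)$. This proves the claim.

It follows that the ordered set of centers has an infinite interval which is
densely ordered and has no endpoints. This interval is isomorphic to
$\Q\cap(0,1)$. Choose one member $U_q$ of $I$ for each center in it. A side $W$
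as in the statement can only have the center indexed by $p$.
\end{proof}

Define the {\em height} $f:\ov G\to[0,1]$ by
\[f(z)=\inf\bigl(\{q: z\in U_q\}\cup\{1\}\bigr).\]
It is continuous, as in the proof of Urysohn's lemma. We have $f(x)=0$ and
$f(y)=1$, and the center of $U_q$ has height $q$. The {\em jump} of an edge $uv$
is $|f(u)-f(v)|$.

\begin{lemma}\label{height}
\begin{enumerate}
\item For each $\varepsilon>0$, only finitely many edges have jump at least
$\varepsilon$.
\item If $J$ is an interval which is open in $[0,1]$, then any two vertices of
$f^{-1}(J)$ are joined by an edge path in $f^{-1}(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (H1) and the continuity of $f$ on the compact space
$\ov G$.

The open set $f^{-1}(J)$ is the directed union of the sets $U_q^*\cap U_{q'}$,
for $q<q'$ in $J$, and also of the sets $\ov{U_q^*}\cap\ov{U_{q'}}$. Here we
drop the first factor if $0\in J$ and the second if $1\in J$. The sets of the
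second kind meet $M$ in retracts of $M$, so $f^{-1}(J)\cap M$ is connected. Part
(2) now follows from (C3) and Lemma \ref{join}.
\end{proof}

For $p\in(0,1)$ put
\[L_p=\{f<p\}=\bigcup_{q<p}U_q,\qquad R_p=\{f>p\}=\bigcup_{q>p}U_q^*,\]
and write $E_p=E(L_p,R_p)$ and $\Delta_p=\Delta(L_p,R_p)$. Call $p$
{\em critical} if $\Delta_p$ is non-empty.

\begin{proposition}\label{critical}
For all but finitely many critical $p$, the set $E_p$ is infinite and the pair
$(f(a),f(c))$ is the same for all triangles $abc\in\Delta_p$.
\end{proposition}

The proof is given in Section \ref{last}.

\subsection{End of the proof of Theorem \ref{cut}}

Choose $0<s<t<1$ so that $[s,t]$ contains none of the exceptions in Proposition
\ref{critical}. The set $E=E(L_s,R_t)$ is finite by Lemma \ref{height}, hence so
is $\Delta=\Delta(L_s,R_t)$. Let $p_1<\dots<p_k$ be the heights $f(b)$ for
$abc\in\Delta$. One triangle of $\Delta_{p_i}$ lies in $\Delta$, so by
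Proposition \ref{critical} all of them do. Thus $\Delta$ is the disjoint union
of the sets $\Delta_{p_i}$, and
\[\omega=E+E_{p_1}+\dots+E_{p_k}\]
has zero coboundary modulo $2$.

There is a path from $x$ to $y$ which avoids $E$ and meets each $E_{p_i}$
exactly once. Indeed, $E_{p_i}$ is infinite, so it contains an edge whose jump
is smaller than $t-s$ and than all the differences $p_{j+1}-p_j$. Using Lemma
\ref{height}, connect $x$, these $k$ edges and $y$ by paths with heights in
\[[0,p_1),\quad (p_1,p_2),\quad\dots,\quad(p_k,1].\]
If $k=0$, pass instead through a vertex with height in $(s,t)$, using the
intervals $[0,t)$ and $(s,1]$.

Close up this path by the edge $yx$, which belongs to $E$ and to every
$E_{p_i}$. The value of $\omega$ on the resulting loop is $k+(k+1)$, which is
odd. This contradiction proves Theorem \ref{cut}. \qed

\subsection{Proof of Proposition \ref{critical}}\label{last}

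Let $p$ be critical. We first show that any triangle $abc\in\Delta_p$ determines
the pair $(L_p,R_p)$ by a $G$-equivariant rule. Consider the chain of sides
containing $a$ but neither $b$ nor $c$. It includes the sides $U_q$ with
$f(a)<q<p$. A member which lies in none of these contains them all, and by (C1)
it lies in $U_{q'}$ whenever $p<q'<f(c)$. There are at most two such members, by
Lemma \ref{chain}. Hence $L_p$ is the union of those members of the chain which
lie in infinitely many others. The set $R_p$ has the symmetric description.

Next, the stabilizer of $(L_p,R_p)$ is finite. Otherwise it contains an element
$g$ of infinite order. Choose $q<p$ with $g^{-1}x\in U_q$. Both $U_q$ and $gU_q$
contain $x$ and omit $y$, so after possibly inverting $g$ we have
$gU_q\subset U_q$. Then all the edges $g^n(xy)$, $n\geq0$, join $U_q$ to $R_p$,
contrary to Lemma \ref{height}(1).

There are finitely many $G$-orbits of ordered triangles. The last two paragraphs
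therefore show that each $\Delta_p$ is finite, and that the pairs $(L_p,R_p)$
with $p$ critical lie in finitely many orbits. So it suffices to fix a critical
$p$ and to treat those $p'$ for which $(L_{p'},R_{p'})=g(L_p,R_p)$ with
$g\in G$. Since $g$ determines $p'$, we may discard finitely many $g$.

For each such $g$ the edge $g^{-1}(xy)$ lies in $E_p$. If $E_p$ is finite, we
discard all of them. Otherwise $E_{p'}=gE_p$ is infinite, as required. As
$\Delta_p$ is finite, there are $q<p<q'$ such that $a\in U_q$ and
$c\in U_{q'}^*$ for all $abc\in\Delta_p$. By Lemma \ref{height}(1), for all but
finitely many $g$ both ends of $g^{-1}(xy)$ have heights in $(q,q')$. The sides
$gU_q$ and $gU_{q'}^*$ then omit both $x$ and $y$.

Finally, $f$ is constant on the vertices of any side $W$ which omits $x$ and
$y$. Indeed, if one of the sides from Lemma \ref{chain} shares a vertex with
$W$, then it is comparable to $W$ by (C1), and it contains $W$ because it
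contains $x$. The triangles of $\Delta_{p'}=g\Delta_p$ have their first vertices
in $gU_q$ and their last vertices in $gU_{q'}^*$, and the proposition follows.
\qed

\end{document}
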